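# DETECTION AND FALSE DISCOVERY CONTROL FOR SPARSE NORMAL MIXTURES WITH UNKNOWN CORRELATION

Claude

*Autonomous unpublished manuscript*

Large collections of $z$-scores are often analyzed with no information about their correlation. The available methods either assume that the dependence is known, weak or positive, or they guard against all dependence at a substantial cost in power. This leaves open whether a procedure can be valid under every correlation matrix and still match the best procedures when the dependence happens to be weak.

We show that for sparse signals it can. A single Gaussian vector with unit variances and arbitrary mean yields an upper confidence limit for the mean squared correlation of its null coordinates. This gives a confidence envelope for the number of false positives that is valid in finite samples under every correlation matrix. The associated test attains the entire Ingster–Donoho–Jin detection boundary under weak dependence. For a range of stronger dependence we find the exact boundary, and the same test attains it. The envelope also controls the false discovery proportion and rate of two-sided tests, with asymptotically the power of the Benjamini–Hochberg procedure. In contrast, lower confidence limits for the number of signals pay a price for unknown correlation, which we determine.

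**1. Introduction.** In genetic association studies, imaging and meta-analysis, the data available to the analyst often consist of one $z$-score per hypothesis. Joint normality of the scores is a standard approximation. Their correlations may be unavailable, because the underlying samples are small or have not been released. The natural model is a single observation

$$X=\mu+z,\qquad z\sim N(0,\Sigma),\tag{1.1}$$

where $\mu\in\mathbb R^n$ is unknown and $\Sigma=(\sigma_{ij})$ is an unknown, possibly singular, correlation matrix. One wishes to decide whether $\mu=0$ and, if not, to select nonzero coordinates with few errors.

Both tasks are well understood when $\Sigma=I$. Ingster [19] and Donoho and Jin [10] found the detection boundary for sparse signals, and higher criticism attains it. The procedure of Benjamini and Hochberg [5], abbreviated BH, controls the false discovery rate (FDR). Neither guarantee covers general $\Sigma$. Tests designed for arbitrary dependence are known to reach the detection boundary only for very sparse signals, and the correction of Benjamini and Yekutieli [6] divides the BH level by about $\log n$. Since $\Sigma$ has $n(n-1)/2$ free entries and there is only one observation, such losses might seem inevitable. Are they?

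Our approach comes from Cai, Jin and Low [7], who estimated the fraction of nonzero means from independent data. They replace the empirical distribution by the conservative side of a variance-normalized confidence envelope. Conclusions drawn at all thresholds are then valid together, so the strongest may be reported without knowing which threshold is most informative. In model (1.1) the correct width of the envelope is itself unknown. We therefore apply the same one-sided principle to the width. It is governed by the single number

$$\kappa(\Sigma)=\frac1n\sum_{i,j}\sigma_{ij}^2\in[1,n],$$

and an upper confidence limit for this number, restricted to the null coordinates, can be computed from $X$ alone.

The paper has two main aims. The first is to determine the detection boundary under unknown correlation. We construct one test that has level $\alpha$ for every $n$ and $\Sigma$, and attains the independent-case boundary whenever $\kappa(\Sigma)=n^{o(1)}$. When a fraction $n^{-\beta}$ of the means is nonzero and $\kappa(\Sigma)\le n^\gamma$ with $\gamma\le\beta$, we find the exact boundary and show that this test adapts to it. The second aim is to control false discoveries for all $(\mu,\Sigma)$ while asymptotically matching BH when signals are sparse and dependence is weak. To our knowledge, no earlier procedure has either property.

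Section 2 reviews earlier work and defines the envelope, whose coverage is studied in Section 3. Detection is treated in Section 4 and false discoveries in Section 5. Section 6 considers the number of signals and the limits of the results. Section 7 contains the proofs.

**2. A confidence envelope under unknown correlation.** Write $\phi$ for the standard normal density and $\bar\Phi$ for its upper tail. Let $s$ be the number of nonzero $\mu_i$, let $p_i=2\bar\Phi(|X_i|)$, and set

$$R(t)=\#\{i:p_i\le t\},\qquad V(t)=\#\{i:p_i\le t,\ \mu_i=0\}.$$

All validity statements concern an arbitrary fixed $\mu$. Power for detection is measured in the usual mixture model, where the $\mu_i$ are i.i.d., independent of $z$, and

$$P(\mu_i=\nu_n)=1-P(\mu_i=0)=\varepsilon_n,\qquad \varepsilon_n=n^{-\beta},\quad \nu_n=\sqrt{2r\log n},\tag{2.1}$$

with $0<\beta<1$ and $r>0$.

2.1. *Review of detection and false discovery results.* Put

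$$\rho_{\max}(\beta)=(1-\sqrt{1-\beta})^2,\qquad
\rho^*(\beta)=\begin{cases}(\beta-\frac12)_+,&\beta\le 3/4,\\ \rho_{\max}(\beta),&\beta>3/4.\end{cases}$$

Suppose $\Sigma=I$. For testing $\mu=0$ against (2.1), the smallest sum of the two error probabilities tends to 1 if $r<\rho^*(\beta)$ and to 0 if $r>\rho^*(\beta)$ [10, 19]. The Bonferroni test has boundary $\rho_{\max}$, which is strictly higher when $\beta<3/4$.

Higher criticism has been extended to correlation that is known, estimable or assumed weak [2, 4, 17], and Hall and Jin [16] describe its deterioration under strong dependence. The Cauchy combination test of Liu and Xie [21] needs no knowledge of $\Sigma$. Its calibration is a tail approximation, and its power guarantee requires $r>\rho_{\max}(\beta)$. Exact validity under all dependence is offered by the rules of Hommel [18] and Vovk and Wang [24]. Proposition 4.1 below shows that no rule of that kind can cross $\rho_{\max}$.

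The situation for false discoveries is similar. BH is valid under a positive dependence condition [6], and asymptotically under weak dependence [23]. Its validity for all correlated two-sided $z$-tests was long conjectured, and a counterexample has recently been reported [9]. The methods of [13, 14] use knowledge of $\Sigma$, while the general corrections of [6, 20] lose logarithmic factors.

2.2. *Construction of the envelope.* We seek a random function $B$ with $V(t)\le B(t)$ for all $t$, as in [15, 22]. The Hermite expansion, used for correlated $z$-scores in [3, 12], gives

$$\operatorname{Var}V(t)\le\kappa_0\,nt,\qquad \kappa_0=\frac1n\sum_{i,j:\ \mu_i=\mu_j=0}\sigma_{ij}^2.$$

Now $\sum_i(z_i^2-1)$ has variance $2n\kappa(\Sigma)$, and a Gaussian quadratic form is rarely much smaller than its standard deviation. A small observed value is therefore evidence that $\kappa(\Sigma)$ is small. This is related to confidence intervals based on one observation [1]. It is also related to Efron's [11] use of the central spread of the $z$-scores to make approximate corrections to tail counts.

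Large signals must not be allowed to dominate the quadratic form, so we truncate it. For $\lambda\ge1$ let

$$T(\lambda)=\Big|\sum_{i:|X_i|\le\lambda}(X_i^2-1)\Big|+9\lambda^2\,\#\{i:|X_i|>\lambda\}.$$

Fix $0<\alpha<1$ and set $a=\alpha^2/128$. For $k=1,\dots,n$ define $\lambda_k>1$ by

$$e^{-\lambda_k^2/8}=\frac{a\alpha}{72}\sqrt{k/n}.\tag{2.2}$$

With the convention $\max\emptyset=0$, the upper limit for $\kappa_0$ is

$$\hat\kappa=1+\max\{1\le k\le n:\ T(\lambda_k)>a\sqrt{nk}\}.\tag{2.3}$$

For $u\ge0$ and $\kappa>0$ let

$$b(u,\kappa)=u+8\alpha^{-1/2}\sqrt{\kappa(u+\kappa)}\,\big[4+\log(1+u/\kappa)\big]^2.$$

The envelope is

$$B(t)=\begin{cases}0,&t\le\alpha/(4n),\\ b(nt,\hat\kappa),&t>\alpha/(4n).\end{cases}\tag{2.4}$$

It depends only on $X$ and $\alpha$.

**3. Evaluating the coverage probability.** Two facts about Gaussian vectors are needed. The first is classical. The second is a case of the Carbery–Wright inequality [8], which we prove directly to obtain an explicit constant.

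LEMMA 3.1. *If $f$ is even and square integrable under $N(0,1)$, then for every fixed index set $S$,*
$$\operatorname{Var}\sum_{i\in S}f(z_i)\le\operatorname{Var}f(z_1)\sum_{i,j\in S}\sigma_{ij}^2.$$

LEMMA 3.2. *Let $Y\sim N(m,\Gamma)$ and $\tau^2=\operatorname{tr}\Gamma^2>0$. For all real $c$ and all $t>0$,*
$$P\big(\big|\,\|Y\|^2-c\,\big|\le t\tau\big)\le2\sqrt t.$$

The next lemma shows that $\hat\kappa$ is always a valid limit, and that it has the order of $\kappa(\Sigma)$ at most when the signal is sufficiently sparse. Put

$$\Lambda=\kappa(\Sigma)+\frac{s^2}{n}\log^2\frac{en}{s},$$

where the second term is zero if $s=0$.

LEMMA 3.3. *For every $n$, $\mu$ and $\Sigma$, with an absolute constant $C$,*
$$P(\hat\kappa<\kappa_0)\le\alpha/2\qquad\text{and}\qquad E\hat\kappa\le C\alpha^{-5}\Lambda.$$

Combining this with a maximal inequality gives the coverage of the envelope.

THEOREM 3.1. *For every $n$, every $\mu\in\mathbb R^n$ and every correlation matrix $\Sigma$,*
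$$P\{V(t)\le B(t)\text{ for all }0\le t\le1\}\ge1-\alpha.$$

**4. The detection boundary.** Consider the test that rejects $\mu=0$ when $R(t)>B(t)$ for some $t$. Under $\mu=0$ we have $R=V$, so by Theorem 3.1 its level is at most $\alpha$ for every $\Sigma$. To describe its power, let $\mathcal C_n(\gamma)=\{\Sigma:\kappa(\Sigma)\le n^\gamma\}$ and

$$\rho(\beta,\gamma)=\begin{cases}\min\Big\{\big(\beta-\tfrac{1-\gamma}{2}\big)_+,\ \rho_{\max}(\beta)\Big\},&\beta\le3/4,\\[1ex] \rho_{\max}(\beta),&\beta>3/4.\end{cases}$$

THEOREM 4.1. *Fix $\alpha\in(0,1)$, $0<\beta<1$ and $0\le\gamma\le\beta$. If $r>\rho(\beta,\gamma)$, the power of the test against (2.1) tends to 1 uniformly over $\Sigma\in\mathcal C_n(\gamma)$.*

The function $\rho$ is continuous in $\gamma$, and $\rho(\beta,0)=\rho^*(\beta)$. Hence the test has full asymptotic power for all $r>\rho^*(\beta)$ whenever $\kappa(\Sigma)=n^{o(1)}$. This covers independence and every sequence of matrices with bounded eigenvalues.

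The boundary cannot be lowered, even by a test that knows $(\beta,r,\gamma)$ and need only be valid on $\mathcal C_n(\gamma)$. Write $P_{0,\Sigma}$ for the law of $X$ under $\mu=0$ and $P_{1,\Sigma}$ for its law under (2.1).

THEOREM 4.2. *Let $0<\beta<1$, $0\le\gamma\le\beta$ and $0<r<\rho(\beta,\gamma)$. Every sequence of tests satisfies*
$$\liminf_{n\to\infty}\Big[\sup_{\Sigma\in\mathcal C_n(\gamma)}P_{0,\Sigma}(\text{reject})+\sup_{\Sigma\in\mathcal C_n(\gamma)}P_{1,\Sigma}(\text{accept})\Big]\ge1.$$

As in the lower bounds of [7], the proof compares two Gaussian mixtures in Hellinger distance. Here the mixtures arise from hidden blocks of correlated coordinates, and the signal is absorbed by small changes in the block sizes.

Joint normality is essential in Theorem 4.1. Methods that use only the marginal distributions of the $p$-values cannot achieve the same power.

PROPOSITION 4.1. *Suppose a sequence of tests has level $\alpha$ under every joint law with $N(0,1)$ marginals. If $r<\rho_{\max}(\beta)$, its power against (2.1) with $\Sigma=I$ is at most $\alpha+o(1)$.*

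**5. False discovery control.** For $0<q<1$ let

$$\hat t=\max\{p_i:\ B(p_i)\le qR(p_i)\},\qquad \mathcal R(q,\alpha)=\{i:p_i\le\hat t\},$$

with no rejections if no $p_i$ qualifies. The false discovery proportion (FDP) is the fraction of rejections having $\mu_i=0$, taken to be zero when there are no rejections. The FDR is its expectation.

5.1. *Validity over all correlation matrices.* On the event in Theorem 3.1, $V(\hat t)\le qR(\hat t)$. Since the FDP never exceeds 1, we obtain the following result.

THEOREM 5.1. *For every $n$, $\mu$ and $\Sigma$, the set $\mathcal R(q,\alpha)$ satisfies $P(\mathrm{FDP}>q)\le\alpha$. If $\alpha<q$, the set $\mathcal R(q-\alpha,\alpha)$ has $\mathrm{FDR}\le q$.*

5.2. *Power under sparsity.* Let $\mathrm{BH}(q')$ be the rejection set of the uncorrected BH procedure at level $q'$.

THEOREM 5.2. *For $0<q'<q<1$ there is a constant $C(q,q')$ such that, for every $n,\mu,\Sigma,\alpha$ and every $m>0$,*
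$$P\{\mathrm{BH}(q')\not\subset\mathcal R(q,\alpha)\}\le P\{|\mathrm{BH}(q')|<m\}+C(q,q')\,\frac{\Lambda}{\alpha^7m}.$$
*In particular, fix $\alpha$. Suppose that $s/n\to0$, that $\kappa(\Sigma)/s\to0$, and that for some $c>0$, $|\mathrm{BH}(q')|\ge cs$ with probability tending to 1. Then $P\{\mathrm{BH}(q')\subset\mathcal R(q,\alpha)\}\to1$.*

Thus under these conditions the division of the level by $\log n$ is replaced by an arbitrarily small reduction. One may also take $\alpha=1/\log n$. Then $\mathcal R(q-\alpha,\alpha)$ controls the FDR at level $q$ under every $\Sigma$. For each $q'<q$, it contains $\mathrm{BH}(q')$ with probability tending to 1, provided $P\{|\mathrm{BH}(q')|\ge\Lambda\log^8n\}\to1$.

The condition $\kappa(\Sigma)/s\to0$ cannot be dropped. Let the coordinates form independent blocks of $\kappa=o(n)$ identical copies, and let a fixed number $k$ of blocks have very large means. Choose $k'$ with $k'/(k+k')>q$. With probability bounded away from zero, at least $k'$ null blocks have $p$-values below $q'\kappa/n$. On that event, every set containing $\mathrm{BH}(q')$ has FDP above $q$. For small $\alpha$, therefore, no procedure with $P(\mathrm{FDP}>q)\le\alpha$ contains $\mathrm{BH}(q')$ with probability tending to 1.

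**6. Discussion.**

6.1. *Lower limits for the number of signals.* Under independence, Meinshausen and Rice [22] gave a lower confidence limit for the signal fraction that is consistent when $r>2\beta-1$. Cai, Jin and Low [7] reached the whole detectable region. This improvement, unlike detection itself, does not survive unknown correlation.

Call a lower limit $\tilde s$ *honest* if $P(\tilde s\le s)\ge1-\alpha$ for all $(\mu,\Sigma)$. Call it *tight* under a sequence of mixture models if $P\{\tilde s\ge(1-\delta)n\varepsilon_n\}\to1$ for every $\delta>0$. Since $R(t)-V(t)\le s$, Theorem 3.1 shows that

$$\hat s=\sup_t\,\{R(t)-B(t)\}_+$$

is honest.

THEOREM 6.1. *Let $1/2<\beta<1$ and $0<r<1$, and consider (2.1) with $\nu_n$ replaced by $\nu_n+w$ for a fixed real $w$.*

(i) *If $r>2\beta-1$ and $\kappa(\Sigma)=n^{o(1)}$, then $\hat s$ is tight for every $w$.*

(ii) *If $r<2\beta-1$, no honest lower limit is tight for every $w$, even when $\Sigma=I$.*

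6.2. *Most informative threshold.* On the linear part of the boundary in Section 4, the evidence comes from the threshold $2\nu_n$, as it does under independence. Dependence can inflate the standard deviation of the count there by $n^{\gamma/2}$, which shifts the boundary by $\gamma/2$. Hall and Jin [16] found a loss of this kind for higher criticism under a particular dependent process. Theorem 4.2 shows that it applies to all tests when $\Sigma$ is unknown.

On the curved part, the evidence comes from the threshold $\sqrt{2\log n}$. Since $\rho_{\max}(\beta)-(\beta-\frac12)=\frac12(2\sqrt{1-\beta}-1)^2$, the Bonferroni boundary can be improved, within the range $\gamma\le\beta$, exactly when $\beta<3/4$ and $\gamma<(2\sqrt{1-\beta}-1)^2$.

6.3. *Scope of the results.* The validity statements require joint normality and known marginal variances. The power statements leave two cases open: the exact detection boundary for $\gamma>\beta$, and the comparison with BH when a fixed positive fraction of the means is nonzero. The constants in (2.3) and (2.4) are large, so the envelope will be very conservative at ordinary sample sizes. The results establish what is attainable asymptotically, and we make no numerical claims.

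**7. Proofs.**

7.1. *Proofs of Lemmas 3.1–3.3.* Let $c_k$ be the coefficients of $f$ in the orthonormal Hermite basis. Mehler's formula gives

$$\operatorname{Cov}(f(z_i),f(z_j))=\sum_{k\ge1}c_k^2\sigma_{ij}^k\le c_1^2\sigma_{ij}+\sigma_{ij}^2\operatorname{Var}f(z_1).\tag{7.1}$$

For even $f$ we have $c_1=0$, and Lemma 3.1 follows.

For Lemma 3.2, rescale so that $\tau=1$. After a rotation, $\|Y\|^2=\sum_j(\sqrt{d_j}\,\xi_j+m_j')^2$ with independent standard normal $\xi_j$ and $\sum_jd_j^2=1$. Therefore

$$|Ee^{iu\|Y\|^2}|\le\prod_j(1+4d_j^2u^2)^{-1/4}\le(1+4u^2)^{-1/4}\le(2|u|)^{-1/2}.$$

With $M=2/t$ we have

$$\sin^2(1)\,1\{|y|\le t\}\le\Big(\frac{\sin(My/2)}{My/2}\Big)^2=\frac1M\int_{-M}^M\Big(1-\frac{|u|}M\Big)e^{iuy}\,du.$$

Put $y=\|Y\|^2-c$ and take expectations. The required probability is at most $4\sqrt t/(3\sin^2 1)\le2\sqrt t$.

For Lemma 3.3, let $H=\sum_iz_i^2e^{z_i^2/8}$. Then $EH=(4/3)^{3/2}n<1.6n$, and Lemma 3.1 gives $\operatorname{Var}H\le Cn\kappa(\Sigma)$. For every $\lambda$,

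$$\sum_iz_i^2\,1\{|z_i|>\lambda\}\le e^{-\lambda^2/8}H.\tag{7.2}$$

The first claim is trivial if $\kappa_0<1$. Otherwise take $k=\lfloor\kappa_0\rfloor$, $\lambda=\lambda_k$ and $S=\{i:|\mu_i|\le2\lambda\}$. These are nonrandom, and $S$ contains all null coordinates. The sum $Q_S=\sum_{i\in S}(X_i^2-1)$ differs from $\sum_{|X_i|\le\lambda}(X_i^2-1)$ through two kinds of indices:

- If $i\in S$ and $|X_i|>\lambda$, then $|X_i^2-1|\le9\max(\lambda^2,z_i^2)$.
- If $i\notin S$ and $|X_i|\le\lambda$, then $|z_i|>\lambda$ and $|X_i^2-1|\le z_i^2$.

By (7.2), it follows that
$$|Q_S|\le T(\lambda)+9e^{-\lambda^2/8}H.$$
Outside an event of probability $\alpha/4$ we have $H\le8n/\alpha$, and then the last term is at most $a\sqrt{nk}$ by (2.2). Since $\sum_{i,j\in S}\sigma_{ij}^2\ge nk$, Lemma 3.2 gives

$$P(|Q_S|\le2a\sqrt{nk})\le2\sqrt{2a}=\alpha/4.$$

So with probability at least $1-\alpha/2$ we have $T(\lambda_k)>a\sqrt{nk}$, which implies $\hat\kappa\ge k+1>\kappa_0$.

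For the second claim let $Q_0=\sum_{\mu_i=0}(z_i^2-1)$, so that $EQ_0^2\le2n\kappa(\Sigma)$. On the event $\{H\le2n\}$, simultaneously for all $k$,

$$T(\lambda_k)\le|Q_0|+10e^{-\lambda_k^2/8}H+9\lambda_k^2s\le|Q_0|+\tfrac13a\sqrt{nk}+9\lambda_k^2s.$$

Any $k$ qualifying in (2.3) thus satisfies $a\sqrt{nk}<3|Q_0|$ or $a\sqrt{nk}<27\lambda_k^2s$. If $s\ge1$ and $k\ge s^2/n$, then $\lambda_k^2\le C\log(e/\alpha)\log(en/s)$. Hence on this event

$$\hat\kappa\le1+C\alpha^{-5}\Big\{\frac{Q_0^2}{n}+\frac{s^2}n\log^2\frac{en}s\Big\}.$$

By Chebyshev's inequality $P(H>2n)\le C\kappa(\Sigma)/n$, and $\hat\kappa\le2n$ always. Taking expectations proves the claim. ∎

7.2. *Proof of Theorem 3.1.* We may assume that there is a null coordinate, so that $\kappa_0>0$. We use the Rademacher–Menshov argument on a grid determined by $\kappa_0$. Extend $V$ by $V(t)=V(1)$ for $t>1$, and let

$$D_k=V(k\kappa_0/n)-EV(k\kappa_0/n).$$

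The indicator that a null $p$-value lies in a given interval is an even function of $z_i$. Lemma 3.1 therefore gives $E(D_l-D_k)^2\le\kappa_0^2(l-k)$ for $k\le l$.

For $k\le2^J$, the interval $(0,k]$ is a disjoint union of at most $J+1$ dyadic subintervals of $(0,2^J]$. Apply the Cauchy–Schwarz inequality and sum over all dyadic intervals on the $J+1$ levels. This gives

$$E\max_{k\le2^J}D_k^2\le(J+1)^2\kappa_0^22^J.$$

Let $x^2=2\pi^2/(3\alpha)$. By Markov's inequality, outside an event of probability $\sum_{J\ge0}x^{-2}(J+1)^{-2}=\alpha/4$,

$$\max_{k\le2^J}|D_k|\le x(J+1)^2\kappa_02^{J/2}\qquad\text{for all }J\ge0.$$

Given $u=nt>0$, take $k=\lceil u/\kappa_0\rceil$ and $J=\lceil\log_2k\rceil$, and write $L=\log(1+u/\kappa_0)$. Then $2^J\le2(1+u/\kappa_0)$ and $J+1\le(4+L)/\log2$. Since $V$ is nondecreasing,

$$V(t)\le u+\kappa_0+\frac{\sqrt2\,x}{\log^22}\sqrt{\kappa_0(u+\kappa_0)}\,(4+L)^2\le b(u,\kappa_0).$$

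The last step uses $\sqrt2x/\log^22<7.6\,\alpha^{-1/2}$.

The function $b(u,\kappa)$ is nondecreasing in $\kappa$. Indeed, the derivative of $\log(b-u)$ with respect to $\log\kappa$ is at least $\frac12-2/\{4+\log(1+u/\kappa)\}\ge0$. By Lemma 3.3 we may therefore replace $\kappa_0$ by $\hat\kappa$ outside an event of probability $\alpha/2$. Finally, $P\{V(\alpha/(4n))>0\}\le\alpha/4$. The three exceptional probabilities sum to at most $\alpha$. ∎

7.3. *Proof of Theorem 4.1.* All estimates below are uniform over $\mathcal C_n(\gamma)$. We first count the signals that receive large positive noise.

Fix $0<\theta<1-\beta$, put $x=\sqrt{2\theta\log n}$, and let $N=\#\{i:z_i>x\}$. Then $EN=n^{1-\theta+o(1)}$. Apply (7.1) with $c_1=\phi(x)$, and use $\sum_{i,j}\sigma_{ij}\le n\sqrt{n\kappa(\Sigma)}$. Since $\gamma\le\beta<1-\theta$,

$$\frac{\operatorname{Var}N}{(EN)^2}\le Cx^2\sqrt{\frac{\kappa(\Sigma)}n}+\frac{\kappa(\Sigma)}{n\bar\Phi(x)}\to0.$$

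Given $z$, the number of signals among these $N$ coordinates is binomial with success probability $\varepsilon_n$. Thus

$$\#\{i:\mu_i\ne0,\ z_i>x\}=(1+o_P(1))\,n^{1-\beta-\theta+o(1)}.\tag{7.3}$$

CASE 1. $r>\rho_{\max}(\beta)$. Choose $\theta\in(0,1-\beta)$ with $\sqrt r+\sqrt\theta>1$. By (7.3), with probability tending to 1 some $X_i$ exceeds $(\sqrt r+\sqrt\theta)\sqrt{2\log n}$. For large $n$ its $p$-value is below $\alpha/(4n)$, where $B$ vanishes, so the test rejects.

CASE 2. $\rho(\beta,\gamma)<r\le\rho_{\max}(\beta)$. Here $\beta<3/4$, so $r<1/4<1-\beta$. Also $\beta\ge2\sqrt r-r\ge3r$. Put $\gamma'=\max(\gamma,1-2\beta)$. Since $r>(\beta-\frac{1-\gamma}2)_+$,

$$\gamma'<1+2r-2\beta\le1-4r.\tag{7.4}$$

Take $t=2\bar\Phi(2\nu_n)=n^{-4r+o(1)}$. Apply Lemma 3.1 to $\#\{i:|z_i|\ge2\nu_n\}$, and remove the non-null indices, whose expected number is $n\varepsilon_nt$. This gives

$$V(t)=nt+O_P\big(\sqrt{\kappa(\Sigma)nt}+n\varepsilon_nt\big).\tag{7.5}$$

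By (7.3) with $\theta=r$, we have $R(t)-V(t)\ge n^{1-\beta-r+o(1)}$ with probability tending to 1. Lemma 3.3, applied given $\mu$, yields $E\hat\kappa\le n^{\gamma'+o(1)}$. Using (7.4),

$$B(t)-nt=O_P\big(n^{(\gamma'+1-4r)/2+o(1)}\big).$$

Again by (7.4), $(\gamma'+1-4r)/2<1-\beta-r$. The signal count therefore dominates both $B(t)-nt$ and the error in (7.5). Hence $P\{R(t)>B(t)\}\to1$. ∎

7.4. *Proofs of Theorem 4.2 and Proposition 4.1.* Write $\varepsilon=\varepsilon_n$ and $\nu=\nu_n$. In both results $r<\rho_{\max}(\beta)$. Equivalently, $\sqrt r+\sqrt{1-\beta}<1$, and this implies $2\sqrt r-r<\beta$. Choose $x_*\in(\sqrt r+\sqrt{1-\beta},1)$ and let $I=\{y:|y|\le x_*\sqrt{2\log n}\}$. Then

$$\varepsilon\int_{I^c}\{\phi(y-\nu)+\phi(y)\}\,dy=o(1/n),\qquad
\omega_n:=\max_{y\in I}\frac{\varepsilon\phi(y-\nu)}{\phi(y)}\le n^{2\sqrt r-r-\beta}.\tag{7.6}$$

For the proposition, let $f=(1-\varepsilon')\phi+\varepsilon\phi(\cdot-\nu)1_I$, where $\varepsilon'$ is chosen to make $f$ a density. Then $f\le(1+\omega_n)\phi$. With probability $1/(1+\omega_n)$, draw all $n$ coordinates independently from $f$. Otherwise draw them independently from $\{(1+\omega_n)\phi-f\}/\omega_n$. This joint law has standard normal marginals, so the rejection probability under $f^{\otimes n}$ is at most $(1+\omega_n)\alpha$. By (7.6), $f^{\otimes n}$ is within $o(1)$ of $P_{1,I_n}$ in total variation, where $I_n$ is the identity matrix. This proves Proposition 4.1.

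If $\gamma=0$ or $\beta>3/4$, Theorem 4.2 follows from the independent case quoted in Section 2.1. We may therefore assume

$$\gamma>0,\qquad 1-\gamma-2\beta+2r<0.\tag{7.7}$$

We construct a prior on $\Sigma$ under which the null and alternative laws merge.

*Step 1: hidden blocks.* For each weight $w=2^{-k}n^{\gamma-1}$, $0\le k\le\lceil2\log_2n\rceil$, create $\lfloor1/(w\log^2n)\rfloor$ blocks. Index all blocks by $j$ and call their weights $w_j$. Then $\sum_jw_j=O(1/\log n)$.

Let $h=1/\log n$. Independently for each block, draw $U_j$ with density $\sin^2(\pi u/2)$ on $[0,2]$ and an independent center $c_j\sim N(0,1-h^2)$. Given $U$, each coordinate independently joins block $j$ with probability $w_jU_j$, and otherwise joins no block. With fresh independent standard normals $\xi_i$, put $z_i=c_j+h\xi_i$ if $i$ is in block $j$, and $z_i=\xi_i$ if it is in none.

Given the memberships, $z$ is a centered Gaussian vector whose covariance is a correlation matrix $\Sigma$. Moreover,

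$$E\kappa(\Sigma)\le1+4n\sum_jw_j^2=1+O(n^\gamma/\log n).$$

Thus $\Sigma\in\mathcal C_n(\gamma)$ with probability tending to 1. It suffices to show that the null and alternative laws, averaged over this prior, have total variation distance tending to zero.

Let $\phi_h$ be the $N(0,h^2)$ density. Given $(U,c)$, the observations are i.i.d. under both hypotheses, with respective densities

$$f_U=\phi+\sum_jw_jU_j\{\phi_h(\cdot-c_j)-\phi\},\qquad g_U=(1-\varepsilon)f_U+\varepsilon f_U(\cdot-\nu).$$

We shall find a small vector $\delta=\delta(c)$ for which $g_U$ is close to $f_{U+\delta}$.

*Step 2: absorbing the signal.* Fix a small $\eta\in(0,1/4)$ and an integer $K\ge2/\eta$. Partition $I$ into intervals $A$ with lengths in $[1/2,1]$, and let $\phi_A=\min_A\phi$. On $A$ we have $\phi\le n^{o(1)}\phi_A$. Let $w_A$ be the largest block weight not exceeding $n^{-2\eta}\phi_A$, so that

$$w_A\asymp\min(n^{\gamma-1},\,n^{-2\eta}\phi_A).$$

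Divide $A$ into equal cells of length $\Delta_A\asymp n^\eta w_A/\phi_A$, which is $O(n^{-\eta})$. Divide each cell into $2K$ equal parts.

For large $n$ the density of the centers is at least $\phi/2$ on $I$. Hence the expected number of centers of weight $w_A$ in each part is at least a constant times $n^\eta/\log^2n$. There are only polynomially many parts. With probability tending to 1, every part therefore contains such a center. Call this event $\mathcal E$, and set $\delta=0$ outside it.

On $\mathcal E$, select in each cell $Q\subset A$ one center of weight $w_A$ from every second part. These $K$ nodes are at least $\Delta_A/(2K)$ apart, so their Lagrange interpolation polynomials $L_j$ are bounded on $Q$ by a constant $C_K$. Let $\psi$ be the $N(\nu,1-h^2)$ density. Then $\psi*\phi_h=\phi(\cdot-\nu)$ and $\psi\le2\phi(\cdot-\nu)$. For the selected centers define

$$w_j\delta_j=\varepsilon\int_QL_j(y)\psi(y)\,dy,$$

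and put $\delta_j=0$ for all others.

Interpolation reproduces polynomials of degree less than $K$. Taylor expansion of $y\mapsto\phi_h(\cdot-y)$ in $L^1$ therefore gives, for $y\in Q$,

$$\Big\|\phi_h(\cdot-y)-\sum_jL_j(y)\phi_h(\cdot-c_j)\Big\|_1\le C_K(\Delta_A/h)^K=o(1/n).$$

Also $\sum_jw_j\delta_j=\varepsilon\int_I\psi$. Integrating against $\varepsilon\psi$ and using (7.6), we obtain on $\mathcal E$

$$f_{U+\delta}=f_U+\varepsilon\{\phi(\cdot-\nu)-\phi\}+e_n,\qquad\|e_n\|_1=o(1/n).\tag{7.8}$$

*Step 3: the shift cannot be detected.* By the Cauchy–Schwarz inequality on each cell, and since $\int\phi(y-\nu)^2/\phi(y)\,dy=n^{2r}$,

$$\begin{aligned}
\sum_j\delta_j^2&\le C\varepsilon^2\sum_A\frac{\Delta_A}{w_A^2}\int_A\psi^2
\le Cn^\eta\varepsilon^2\sum_A\Big(\frac{n^{1-\gamma}}{\phi_A}+\frac{n^{2\eta}}{\phi_A^2}\Big)\int_A\psi^2\\
&\le n^{\eta+o(1)}\big(n^{1-\gamma-2\beta+2r}+n^{2\eta}\omega_n^2\big).
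\end{aligned}$$

By (7.6) and (7.7), this tends to zero if $\eta$ is small enough.

The square root of the density of $U_j$ is Lipschitz and compactly supported. Given $c$, the squared Hellinger distance between the laws of $U$ and $U+\delta$ is consequently at most $C\sum_j\delta_j^2$. Hence the laws of $(U,c)$ and $(U+\delta,c)$ merge in total variation. In particular, let $\mathcal E'$ be the event that $\mathcal E$ holds and all $U_j+\delta_j$ lie in $[0,2]$. Then $P(\mathcal E')\to1$, and $f_{U+\delta}$ is a density on $\mathcal E'$.

*Step 4: the remainder.* Let $D=f_U-\phi$. At each $y$ this is a sum of independent centered terms, because $E\phi_h(y-c_j)=\phi(y)$. Since $\phi_h\le1/h$,

$$ED(y)^2\le Cn^{\gamma-1}\phi(y)/h,\qquad E|D(y)|\le2\phi(y).$$

By (7.8), on $\mathcal E'$ we have $g_U-f_{U+\delta}=v_1+v_2$, where

$$v_1=\varepsilon\{D(\cdot-\nu)-D\}1_I,\qquad v_2=\varepsilon\{D(\cdot-\nu)-D\}1_{I^c}-e_n.$$

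For large $n$, $g_U\ge\phi/2$. Treating separately the points where $|v_2|\le|v_1|$ and the remaining points gives

$$\big(\sqrt{g_U}-\sqrt{f_{U+\delta}}\big)^2\le\frac{(v_1+v_2)^2}{g_U+f_{U+\delta}}\le\frac{8v_1^2}{\phi}+2|v_2|.$$

By (7.6) and (7.8), $E[\|v_2\|_1;\mathcal E']=o(1/n)$. Since $\gamma\le\beta$,

$$nE\int\frac{v_1^2}\phi\le Cn^{\gamma-\beta}h^{-1}|I|\,(\varepsilon+\omega_n)\to0.$$

The expected squared Hellinger distance on $\mathcal E'$ is thus $o(1/n)$. It follows that the expected total variation distance between $g_U^{\otimes n}$ and $f_{U+\delta}^{\otimes n}$ on $\mathcal E'$ tends to zero. By Step 3, averaging $f_{U+\delta}^{\otimes n}$ over $\mathcal E'$ gives the averaged null law up to $o(1)$ in total variation. This proves Theorem 4.2. ∎

7.5. *Proof of Theorem 5.2.* Let $R'=|\mathrm{BH}(q')|$ and $t'=q'R'/n$. If $R'>0$, then $\mathrm{BH}(q')=\{i:p_i\le t'\}$. For $u\ge\kappa$,

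$$b(u,\kappa)\le u\{1+C\alpha^{-1/2}(\kappa/u)^{1/4}\}.$$

So there is $C_1=C_1(q,q')$ such that $R'\ge C_1\alpha^{-2}\hat\kappa$ implies $B(t')\le(q/q')nt'=qR'$. Since $B$ is nondecreasing, the largest $p_i\le t'$ then satisfies $B(p_i)\le qR(p_i)$, and $\mathrm{BH}(q')\subset\mathcal R(q,\alpha)$.

The inclusion can therefore fail only if $R'<m$ or $\hat\kappa>\alpha^2m/C_1$. Markov's inequality and Lemma 3.3 give the stated bound. For the last assertion take $m=cs$, and note that $\Lambda/s\to0$. ∎

7.6. *Proof of Theorem 6.1.* For (i), choose $\theta\in(2\beta-1,r)$ and $t=2\bar\Phi(\sqrt{2\theta\log n})$. The expected number of signals with $p_i>t$ is $o(n\varepsilon_n)$, so $R(t)-V(t)=n\varepsilon_n(1+o_P(1))$. Since $\beta>1/2$, Lemma 3.3 gives $E\hat\kappa=n^{o(1)}$. The estimate (7.5) holds for this $t$ as well, and hence

$$B(t)-V(t)=O_P\big(n^{(1-\theta)/2+o(1)}+n\varepsilon_nt\big)=o_P(n\varepsilon_n).$$

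Therefore $\hat s\ge n\varepsilon_n(1-o_P(1))$.

For (ii), write $\varepsilon=\varepsilon_n$ and consider the following prior on $(\mu,\Sigma)$. Each coordinate is independently non-null with probability $\varepsilon/2$, in which case $\mu_i=\nu_n+|\xi_i|$ for an independent standard normal $\xi_i$. All non-null coordinates share one noise variable $W\sim N(0,1)$, and the null coordinates have independent noise.

Given $W=w$, put $m=\nu_n+w$. The observations are then i.i.d. with density

$$f_w(y)=(1-\varepsilon/2)\phi(y)+\varepsilon\phi(y-m)1\{y>m\}.$$

Let $g_w=(1-\varepsilon)\phi+\varepsilon\phi(\cdot-m)$ be the density in the independent mixture model. For fixed $w$,

$$\int\frac{(g_w-f_w)^2}{f_w}\le C\varepsilon^2\{1+e^{m^2}\bar\Phi(m)\}=n^{-2\beta+r+o(1)}=o(1/n).$$

The two product laws therefore merge in total variation.

Suppose $\tilde s$ were tight under $g_w$ for every $w$. Dominated convergence over $W$ would give $P(\tilde s\ge3n\varepsilon/4)\to1$ under the prior. But under the prior $s/(n\varepsilon)\to1/2$ in probability. Hence $P(\tilde s>s)\to1$, which contradicts honesty. ∎
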